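\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[textheight=21cm,textwidth=14.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Poincar\'e-Bendixson theory without squeezing or smoothness]{The Poincar\'e-Bendixson theory for monotone semiflows without squeezing or smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider continuous semiflows in a Banach space that are strongly order preserving with respect to a cone of rank two. We prove the full Poincar\'e-Bendixson trichotomy, with stationary points allowed, for all precompact semi-orbits that start outside an exceptional set. This set contains no pseudo-ordered points and meets every ordered line in at most countably many points. We also prove that a Lyapunov stable compact set contains an orbitally stable periodic orbit if its stationary points are ejective and nearby semi-orbits are precompact. Earlier abstract results required a quadratic squeezing inequality, or differentiability with strongly positive derivatives, or the absence of stationary points. For cones of any rank we show that the limit set of a pseudo-ordered semi-orbit is ordered unless it consists of stationary points, and that this exception occurs for a smooth flow in $\R^4$. As an application, the Goodwin delay system has an orbitally stable periodic orbit everywhere beyond the threshold of linear stability.
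\end{abstract}

\maketitle

\section{Introduction}

We first state the results and then compare them with earlier work.

Let $\f^t\colon\E\to\E$, $t\ge0$, be a semiflow on a real Banach space $\E$. Thus $\f^0$ is the identity, $\f^{t+s}=\f^t\f^s$, and $(t,v)\mapsto\f^tv$ is continuous. Fix a \textit{cone}, that is, a closed set $\cC\subset\E$ which contains a non-zero vector and satisfies $\R\cC=\cC$. We use three hypotheses.
\begin{description}
\item[(M1)] There is $\tau_0\ge0$ such that $v-w\in\cC\setminus\{0\}$ implies $\f^tv-\f^tw\in\cC\setminus\{0\}$ for all $t\ge\tau_0$.
\item[(M2)] If $v-w\in\cC\setminus\{0\}$, then $\f^{t}U-\f^{t}U'\subset\cC$ for some neighbourhoods $U$ of $v$ and $U'$ of $w$ and some $t\ge0$.
\item[(R)] There is a bounded linear map $\Pi\colon\E\to\R^2$ with $\cC\cap\operatorname{Ker}\Pi=\{0\}$.
\end{description}

\begin{remark}
For $\cC\ne\E$, both \textbf{(M1)} and \textbf{(M2)} follow from \textit{strong monotonicity}, which means that $v-w\in\cC\setminus\{0\}$ implies $\f^tv-\f^tw\in\operatorname{Int}\cC$ for all $t>0$. Hypothesis \textbf{(M2)} is the strong order preserving property of \cite{HLSmith}, considered for cones of high rank in \cite{FengSlow}. Hypothesis \textbf{(R)} holds for the complemented $2$-solid cones of \cite{FWW17}.
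\end{remark}

A set $S$ is \textit{ordered} if $S-S\subset\cC$. It is \textit{unordered} if it has more than one point and $(S-S)\cap\cC=\{0\}$. It is \textit{invariant} if $\f^tS=S$ for all $t\ge0$. We call a point $v$ \textit{precompact} if its semi-orbit $\gamma^+(v)$ has compact closure. Then the limit set $\omega(v)$ is non-empty, compact, connected and invariant. We call $v$ \textit{pseudo-ordered} if $\gamma^+(v)$ contains two points whose difference lies in $\cC\setminus\{0\}$. Periodic orbits are understood to be non-stationary. Put
\[
\cN:=\{v\in\E \mid v \text{ is precompact, } \omega(v)\text{ is unordered and contains a non-stationary point}\}.
\]

\begin{theorem}\label{T:PB}
Assume \textbf{(M1)}, \textbf{(M2)} and \textbf{(R)}. For every precompact point $v\notin\cN$, the set $\omega(v)$ has one of the following types:
\begin{enumerate}
\item[\textbf{(T1)}] a stationary point;
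\item[\textbf{(T2)}] a periodic orbit;
\item[\textbf{(T3)}] a set $\mathcal S$ of stationary points together with at most countably many complete orbits, each having its $\alpha$- and $\omega$-limit sets in $\mathcal S$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:alpha}
Under the same hypotheses, the $\alpha$-limit set of a negative semi-trajectory with precompact ordered range has one of the types \textbf{(T1)}--\textbf{(T3)}.
\end{corollary}

The set $\cN$ has to be excluded. Indeed, let $f$ be a Lipschitz vector field in $\R^m$ and let $k$ exceed its Lipschitz constant. The system $\dot u=ku$, $\dot z=f(z)$ in $\R^2\times\R^m$ is strongly monotone for the cone $|u|\ge|z|$, while its dynamics on $u=0$ is arbitrary. However, $\cN$ is always small, whatever the rank of the cone.

\begin{theorem}\label{T:order}
Assume \textbf{(M1)} and \textbf{(M2)}.
\begin{enumerate}
\item[(i)] The $\omega$-limit set of a precompact point is either ordered or unordered.
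\item[(ii)] No pseudo-ordered point belongs to $\cN$.
\item[(iii)] The set $\cN$ is Borel, and every line with direction in $\cC$ contains at most countably many of its points. In particular, it has Lebesgue measure zero if $\dim\E<\infty$.
\item[(iv)] If $O$ is an open set of precompact points and $\bigcup_{v\in O}\omega(v)$ has compact closure, then $\cN\cap O$ is nowhere dense.
\end{enumerate}
\end{theorem}

Let $\cO_r(S)$ denote the $r$-neighbourhood of $S$. A non-empty compact set $\cA$ is \textit{stable} if for every $\varepsilon>0$ there is $\delta>0$ with $\f^t\cO_\delta(\cA)\subset\cO_\varepsilon(\cA)$ for all $t\ge0$. For a periodic orbit this is orbital stability. Adapting a term of F.~Browder, we call a stationary point $e$ \textit{ejective} (along the cone) if there is $r>0$ such that
\[
\limsup_{t\to+\infty}\|\f^tv-e\|>r\quad\text{whenever } v-e\in\cC\setminus\{0\}.
\]

\begin{theorem}\label{T:stable}
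Assume \textbf{(M1)}, \textbf{(M2)} and \textbf{(R)}. Let $\cA$ be a stable set that has a neighbourhood consisting of precompact points. If all stationary points in $\cA$ are ejective (for instance, if there are none), then $\cA$ contains an ordered orbitally stable periodic orbit.
\end{theorem}

Our starting point is the paper of M.~Anikushin \cite{Anikushin}, which unifies the work of R.~A.~Smith \cite{Smith87,Smith92}. There $V$ is a continuous quadratic form on $\E=\E^+\oplus\E^-$, positive definite on $\E^+$ and negative definite on the two-dimensional space $\E^-$. For a continuous norm $|\cdot|$ and constants $\nu,\delta>0$, $\tau_V\ge0$, every difference $\Delta(t)=\f^tv-\f^tw$ is assumed to satisfy the squeezing inequality
\begin{equation}\label{E:squeeze}
e^{2\nu r}V(\Delta(r))-e^{2\nu l}V(\Delta(l))\le-\delta\int_l^re^{2\nu s}|\Delta(s)|^2ds,\qquad l\ge0,\quad r-l\ge\tau_V.
\end{equation}
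It is further assumed that some $\f^t$ is compact (hypothesis \textbf{(COM)}) and that some $\f^t$ is Lipschitz from $|\cdot|$ to $\|\cdot\|$ (hypothesis \textbf{(S)}). These conditions produce an invariant surface. The trichotomy \cite[Theorem 1.1]{Anikushin} and an orbitally stable periodic orbit \cite[Theorem 1.2]{Anikushin} are obtained with its help; see \cite{AnikushinGeom} for later developments. Both theorems are special cases of ours.

\begin{corollary}\label{C:quad}
Let $V$ be as above and let \eqref{E:squeeze} hold with $\delta>0$ and any real $\nu$. Then \textbf{(M1)}, \textbf{(M2)} and \textbf{(R)} hold for $\cC=\{V\le0\}$. If $\nu>0$, then $\cN=\emptyset$, so the trichotomy holds for every precompact point, without \textbf{(COM)} or \textbf{(S)}.
\end{corollary}

It is suggested in \cite[Remark 1.1]{Anikushin} that monotonicity alone is too weak to yield the stability results. Theorem \ref{T:stable} shows that it suffices. This makes a difference for the Goodwin delay system. Stable oscillations are obtained for it in \cite{Smith92,Anikushin} under frequency inequalities that restrict the delay, and Theorem \ref{T:Goodwin} removes these inequalities.

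The theory for cones of rank two was begun by L.~A.~Sanchez \cite{Sanchez09} for smooth flows in $\R^n$. He asked whether the limit set of a pseudo-ordered orbit is ordered. For continuous strongly monotone semiflows that extend to flows on limit sets, L.~Feng, Y.~Wang and J.~Wu \cite{FWW17} proved that such a limit set is ordered, or is an unordered set of stationary points, or has a certain homoclinic structure. In rank two they proved that it is a periodic orbit if it contains no stationary points. The closest result that allows stationary points is due to L.~Feng \cite{FengII}, who extends finite-dimensional work of Feng, Wang and Wu. It answers the question of Sanchez and gives the trichotomy for pseudo-ordered orbits. The semiflow there must be $C^1$, with compact strongly positive derivatives and a uniform focusing property. The generic and almost sure Poincar\'e-Bendixson theorems in \cite{FWW21,WYZ,FengII} require $C^{1,\alpha}$ smoothness.

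Theorems \ref{T:PB} and \ref{T:order} remove the differentiability, focusing and flow extension assumptions from these Poincar\'e-Bendixson theorems. They also show that the homoclinic alternative of \cite{FWW17} can be deleted. The second alternative cannot be deleted (Theorem \ref{T:example}). This settles the question of Sanchez in the class of strongly monotone semiflows, where \cite{FWW17} left it open. The smooth theory proves in addition that a generic orbit is pseudo-ordered or convergent, and we make no such claim. For results related to Theorem \ref{T:stable} for smooth ODEs, see \cite{MPSmith,ZhuSmith,Sanchez10}.

Several of our tools are borrowed. Lemmas \ref{L:open} and \ref{L:absorb} are versions of \cite[Lemmas 4.1 and 4.2]{FWW17}. Sliding one trajectory along another, and deducing genericity from a comparison of limit sets, go back to M.~W.~Hirsch \cite{Hirsch}. Sliding is used for high-rank cones in \cite{FWW17,FengSlow}, and \cite{FengSlow} contains a comparison close to Lemma \ref{L:compare}. Lemmas \ref{L:side} and \ref{L:outgoing} adapt arguments from \cite{Smith92,Anikushin}. Since we have no invariant surface, transversals are not available. For semiflows on compact planar sets, J.~Bochi and I.~D.~Morris \cite{BochiMorris} recently showed that recurrent points are stationary or periodic. We need more, because the projected trajectory may lie outside the planar limit set and may cross itself. The main new steps are Lemma \ref{L:Bendixson}, which handles this situation, Lemma \ref{L:ordered}, and the analysis of minimal stable sets.

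Section \ref{S:prelim} collects the auxiliary facts on order and on plane curves. Theorems \ref{T:PB} and \ref{T:order} and the corollaries are proved in Section \ref{S:tri}, and Theorem \ref{T:stable} in Section \ref{S:stab}. Section \ref{S:delay} treats delay equations, and Section \ref{S:example} contains the example in $\R^4$.

\section{Preliminaries}\label{S:prelim}

\subsection{Two order relations}

Assume \textbf{(M1)} and \textbf{(M2)}. Write $v\sim w$ if $\f^tv-\f^tw\in\cC$ for all $t\ge0$. Write $v\approx w$ if $\f^tv-\f^tw\in\cC\setminus\{0\}$ for some $t\ge0$. For sets, these symbols mean that the relation holds for all pairs of points. The relation $\sim$ is closed, symmetric, reflexive and preserved by $\f^t$. If $v\sim w$ and $v\neq w$, then $v\approx w$.

By \textbf{(M1)}, $v\approx w$ implies that $\f^tv\ne\f^tw$ for all $t\ge 0$ and $\f^tv\sim\f^tw$ for all large $t$. Also, for each $t\ge0$, $v\approx w$ is equivalent to $\f^tv\approx\f^tw$. An invariant set $S$ is ordered exactly when $S\sim S$. If it has more than one point, it is unordered exactly when it contains no pair $p\approx q$. On a compact invariant ordered set the maps $\f^t$ are bijective, so they extend to a flow. Under \textbf{(R)},
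\begin{equation}\label{E:inj}
v\sim w\ \text{ and }\ \Pi v=\Pi w\quad\Longrightarrow\quad v=w.
\end{equation}

\begin{lemma}\label{L:open}
If $K_1\approx K_2$ are compact, they have neighbourhoods $U_1\approx U_2$ such that $\f^tU_1\sim\f^tU_2$ for all large $t$. In particular, the relation $\approx$ is open.
\end{lemma}
\begin{proof}
Let $v\approx w$. By \textbf{(M2)} and continuity, there are neighbourhoods $U_1\ni v$, $U_2\ni w$ and a time $t_1$ with $\f^{t_1}U_1-\f^{t_1}U_2\subset\cC$. Since $\f^{t_1}v\ne\f^{t_1}w$, we can shrink them so that this set misses $0$. The claim then holds for $t\ge t_1+\tau_0$. For compact sets, take finite covers, first of $K_1$ and then of $K_2$.
\end{proof}

\begin{lemma}\label{L:absorb}
Let $K$ be compact and invariant. Suppose that $v\approx K$, or that $p\approx K$ for some $p\in\omega(v)$. Then $v$ has a neighbourhood $U$ such that $\f^tU\sim K$ and $\f^tU\cap K=\emptyset$ for all large $t$. In particular, $\omega(u)\sim K$ for all $u\in U$.
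\end{lemma}
\begin{proof}
In the second case Lemma \ref{L:open} gives $\f^sv\approx K=\f^sK$ for some $s$, so again $v\approx K$. Now apply Lemma \ref{L:open} to $\{v\}$ and $K$, and use $\f^tK=K$.
\end{proof}

For precompact $v$ and $w$, let $Z(v,w)$ be the $\omega$-limit set of $(v,w)$ under $\f\times\f$. It projects onto $\omega(v)$ and onto $\omega(w)$. The set
\[
H(v,w):=\{h\ge0\mid v\approx\f^hw\}
\]
is open in $[0,\infty)$.

\begin{lemma}\label{L:slide}
Let $h\in\Cl H(v,w)$. Then $p\sim\f^hq$ for all $(p,q)\in Z(v,w)$. If $h\notin H(v,w)$, then $p=\f^hq$ for all such pairs. Consequently, if $\omega(v)\ne\omega(w)$, then $H(v,w)$ is either empty or equal to $[0,\infty)$.
\end{lemma}
\begin{proof}
The first claim holds because $\sim$ is closed. If $p\ne\f^hq$ for some pair, then $p\approx\f^hq$. By openness, $\f^tv\approx\f^{t+h}w$ for some $t$, so $h\in H(v,w)$. This proves the second claim. Hence a boundary point $h$ of $H(v,w)$ in $[0,\infty)$ forces $\omega(v)=\f^h\omega(w)=\omega(w)$.
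\end{proof}

\subsection{A Bendixson lemma without transversals}

We use the Schoenflies theorem in this form: an embedding of a segment or of the unit circle into $\R^2$ extends to a homeomorphism of $\R^2$ \cite{Moise}. A \textit{crossing} of a vertical strip is a path that starts on its left boundary line, ends on its right boundary line, and otherwise stays in the open strip. Every path from the left line to the right line contains a crossing.

\begin{lemma}\label{L:cross}
Let $\alpha$ and $\beta$ be crossings of a strip with distinct initial points and distinct end points. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\alpha$ and $\beta$ are disjoint;
\item[(b)] they can be completed to closed paths $\alpha\alpha'$ and $\beta\beta'$ such that $\alpha'$ misses $\beta\beta'$ and $\beta'$ misses $\alpha\alpha'$.
\end{enumerate}
Then $\alpha$ starts above $\beta$ if and only if it ends above $\beta$.
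\end{lemma}
\begin{proof}
Parametrize both crossings by $[0,1]$. The map $F(s,t)=\alpha(s)-\beta(t)$ has no zeros on the boundary of the unit square. Let $d$ be its winding number along this boundary. In case (a), $F$ has no zeros at all, so $d=0$. In case (b), the closed paths extend $F$ to a torus, with no zeros outside the open square. The boundary of the square also bounds the complementary part of the torus, so again $d=0$.

Deform $\alpha$ and $\beta$ linearly into straight segments with the same end points. They remain crossings, so $d$ does not change. If the order of the end points were reversed, the segments would meet transversally at an interior point. Then $F$ would be an invertible affine map vanishing inside the square, and $d=\pm1$.
\end{proof}

\begin{lemma}\label{L:Bendixson}
Let $c\colon[0,\infty)\to\R^2$ be bounded and continuous, let $K$ be its limit set as $t\to+\infty$, and let $\xi$ be a flow on $K$. Assume:
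\begin{enumerate}
\item[\textbf{(B1)}] if $t_n\to+\infty$ and $c(t_n)\to p$, then $c(t_n+s)\to\xi^sp$ locally uniformly in $s\in\R$;
\item[\textbf{(B2)}] for every $h>0$ there is $T$ such that $c(t)\ne c(t')$ whenever $t\ge T$ and $t'\ge t+h$.
\end{enumerate}
Then every non-stationary $p\in K$ has a neighbourhood in $K$ that is contained in $\{\xi^sp_*\mid s\in I\}$ for some $p_*\in K$ and some compact interval $I$.
\end{lemma}
\begin{proof}
The map $s\mapsto\xi^sp$ is injective near $0$. After rescaling time and applying the Schoenflies theorem, we may assume that $\xi^sp=(s,0)$ for $|s|\le4$. By \textbf{(B1)} there are a closed disc $B$ centred at $p$, of radius less than $1/4$, and a time $T$ such that
\begin{equation}\label{E:box}
|c(t+s)-(s,0)|<1/4\quad\text{if } t\ge T,\ c(t)\in B,\ |s|\le4 .
\end{equation}
Increase $T$ so that \textbf{(B2)} with $h=1/2$ applies from time $T-4$ on.

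Choose $t_1\ge T$ with $c(t_1)\in B$, and let $t_{i+1}$ be the first time $t\ge t_i+1/2$ with $c(t)\in B$. By \eqref{E:box}, $t_{i+1}>t_i+4$. Let $a_i$ be the last time before $t_i$ at which the first coordinate of $c$ equals $-1$, and let $b_i$ be the first time after $t_i$ at which it equals $1$. By \eqref{E:box}, $t_i-a_i$ and $b_i-t_i$ lie in $(3/4,5/4)$, and $c|_{[a_i,b_i]}$ is a crossing of $[-1,1]\times\R$. Write $c(a_i)=(-1,l_i)$ and $c(b_i)=(1,r_i)$. These crossings are pairwise disjoint by \textbf{(B2)}, so Lemma \ref{L:cross}(a) gives
\begin{equation}\label{E:s1}
\sign(l_i-l_{i+1})=\sign(r_i-r_{i+1})\neq0.
\end{equation}

Let $\alpha_i$ be the path that follows $c|_{[a_{i+1},t_{i+1}]}$, then the segment in $B$ from $c(t_{i+1})$ to $c(t_i)$, and then $c|_{[t_i,b_i]}$. It is a crossing from height $l_{i+1}$ to height $r_i$. The path $\alpha_i':=c|_{[b_i,a_{i+1}]}$ completes it to a closed path lying in $B\cup c([t_i,t_{i+1}])$. By the choice of the times $t_j$, the paths $\alpha'_i$ and $\alpha'_{i+1}$ miss $B$. By \textbf{(B2)}, $\alpha_i'$ misses $c([t_{i+1},t_{i+2}])$ and $\alpha'_{i+1}$ misses $c([t_i,t_{i+1}])$. So Lemma \ref{L:cross}(b) applies to $\alpha_i$ and $\alpha_{i+1}$, and
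\begin{equation}\label{E:s2}
\sign(l_{i+1}-l_{i+2})=\sign(r_i-r_{i+1}).
\end{equation}

By \eqref{E:s1} and \eqref{E:s2} the bounded sequence $l_i$ is monotone. Hence $c(a_i)$ converges to some $p_*\in K$. Any $q\in K\cap\operatorname{Int}B$ is a limit of points $c(s_n)\in B$ with $s_n\to+\infty$. Each large $s_n$ lies in some $[t_{i_n},t_{i_n}+1/2]$, so $s_n-a_{i_n}\in[0,2]$. Now \textbf{(B1)} gives $q=\xi^sp_*$ for some $s\in[0,2]$.
\end{proof}

\section{Trichotomy of $\omega$-limit sets}\label{S:tri}

\subsection{Ordered and unordered limit sets}

Here only \textbf{(M1)} and \textbf{(M2)} are assumed. The next lemma contains a short proof of \cite[Theorem A]{FWW17} in our setting.

\begin{lemma}\label{L:orbits}
Let $v$ be precompact and pseudo-ordered. Then $p\sim\f^hp$ for all $p\in\omega(v)$ and $h\ge0$. Moreover, either $H(v,v)=(0,\infty)$, or $\f^h$ is the identity on $\omega(v)$ for some $h>0$.
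\end{lemma}
\begin{proof}
The open set $H(v,v)$ is non-empty and does not contain $0$. Let $(a,b)$ be one of its components. The set $Z(v,v)$ is the diagonal of $\omega(v)$. By Lemma \ref{L:slide}, $\f^a$ is the identity on $\omega(v)$, and so is $\f^b$ if $b<\infty$. This proves the second claim. It also gives $p\sim\f^{a+h}p=\f^hp$ for $0\le h<b-a$. If $b<\infty$, then $\f^{b-a}p=p$, so all $h\ge0$ are covered.
\end{proof}

\begin{lemma}\label{L:ordered}
Let $v$ be precompact, and suppose that $\Omega:=\omega(v)$ contains two points related by $\approx$. Then $v$ is pseudo-ordered and $\Omega$ is ordered. Moreover, $\Omega=\omega(q)$ for some $q\in\Omega$, or $v\approx\Omega$.
\end{lemma}
\begin{proof}
By openness, $\f^sv\approx\f^tv$ for some $s<t$, so $v$ is pseudo-ordered. By Lemma \ref{L:orbits}, $\Cl\gamma^+(q)\sim\Cl\gamma^+(q)$ for each $q\in\Omega$. This finishes the proof if $\Omega=\omega(q)$ for some $q\in\Omega$. Assume that there is no such $q$, and consider the non-empty set
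\[
\Omega_0:=\{q\in\Omega\mid q\approx p\text{ for some }p\in\Omega\}.
\]
If $q\in\Omega_0$, then $q\approx\f^hv$ for some $h$ by openness. Since $\omega(q)\neq\omega(v)$, Lemma \ref{L:slide} gives $0\in H(q,v)$. Thus $v\approx\Omega_0$.

Fix $q\in\Omega_0$. Every $p\in\omega(q)$ satisfies $p\sim q$, so $p=q$ or $p\approx q$. Hence $\omega(q)\subset\Omega_0$ and $v\approx\omega(q)$. Lemma \ref{L:absorb} now gives $\Omega\sim\omega(q)$, so the points of $\Omega\setminus\omega(q)$ also lie in $\Omega_0$. Therefore $\Omega_0=\Omega$ and $v\approx\Omega$. A second application of Lemma \ref{L:absorb} gives $\Omega\sim\Omega$.
\end{proof}

\begin{lemma}\label{L:compare}
If $w\in\cN$, $v$ is precompact and $v\approx w$, then $\omega(v)\sim\omega(w)$.
\end{lemma}
\begin{proof}
Put $\Omega=\omega(w)$. The set $H(v,w)$ contains all small $h\ge0$. Suppose that $\omega(v)=\Omega$. As $\Omega$ is unordered, Lemma \ref{L:slide} gives $p=\f^hq$ for all $(p,q)\in Z(v,w)$ and all small $h$. Then every $q\in\Omega$ is stationary, which is false. So $\omega(v)\ne\Omega$, and $H(v,w)=H(w,v)=[0,\infty)$.

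Take a complete trajectory $(p(t),q(t))$ in $Z(v,w)$ with $q(0)$ non-stationary. By Lemma \ref{L:slide}, $p(s)\sim q(t)$ for all $s,t\in\R$. Thus $p(0)\sim K$, where $K:=\Cl q(\R)\subset\Omega$ is compact, invariant and has more than one point. Since $\Omega$ is unordered, no $y\in\Omega$ satisfies $y\sim K$. Hence $p(0)\approx K$, and $\omega(v)\sim K$ by Lemma \ref{L:absorb}. It follows that $\omega(v)$ misses $\Omega$, so $q(0)\approx\omega(v)$. Lemma \ref{L:absorb}, applied to $w$ and the set $\omega(v)$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:order}]
Part (i) follows from Lemma \ref{L:ordered}. If $v$ is precompact and pseudo-ordered and $p\in\omega(v)$ is non-stationary, then $p\approx\f^hp$ for some $h$ by Lemma \ref{L:orbits}. So $\omega(v)$ is ordered, which proves (ii).

(iii) Let $\ell$ be a line with direction in $\cC$. For each $w\in\ell\cap\cN$ choose distinct points $q_w,q'_w\in\omega(w)$. The open set $\{y\mid y\not\sim q'_w\}$ contains $q_w$. By Lemma \ref{L:compare} it contains no $q_v$ with $v\ne w$. So the points $q_w$ are distinct and form a discrete subset of the separable space $\Cl\bigcup_{t\ge0}\f^t\ell$. Hence $\ell\cap\cN$ is at most countable.

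By (ii) and Lemma \ref{L:ordered}, a point $v$ belongs to $\cN$ exactly when it is precompact, is not pseudo-ordered, and satisfies $\limsup_{t\to+\infty}\|\f^{t+h}v-\f^tv\|>0$ for some rational $h>0$. The second condition is closed and the third is Borel. The first is Borel too: it says that for every integer $m\ge1$ there is an integer $T$ such that $\gamma^+(v)$ lies within distance $1/m$ of $\{\f^tv\mid 0\le t\le T\}$. The claim on measure follows from Fubini's theorem.

(iv) Let $w\in\cN\cap O$, and let $L$ be the closure of the union of the sets $\omega(v)$ with $v\in O$, $v\approx w$. It is compact and invariant, and $L\sim\omega(w)$ by Lemma \ref{L:compare}. Since $\omega(w)$ is unordered, it misses $L$. By Lemma \ref{L:absorb}, $w$ has an open neighbourhood $U\subset O$ such that $\omega(v)\sim L$ for $v\in U$. If also $v\approx w$, then $\omega(v)\subset L$, so $\omega(v)$ is ordered. Thus the open set $\{v\in U\mid v\approx w\}$ misses $\cN$, and $w$ lies in its closure. Consequently $\cN\cap O$ is dense in no non-empty open set.
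\end{proof}

\subsection{Cones of rank two}

From here to the end of Section \ref{S:stab} we also assume \textbf{(R)}.

\begin{lemma}\label{L:tri}
Let $u$ be a positive or negative semi-trajectory with precompact range and ordered limit set $\Omega$. Put $c(t)=\Pi u(t)$ or $c(t)=\Pi u(-t)$, respectively. If $c$ satisfies \textbf{(B2)}, then $\Omega$ has one of the types \textbf{(T1)}--\textbf{(T3)}.
\end{lemma}
\begin{proof}
By \eqref{E:inj}, $\Pi$ conjugates the flow on $\Omega$ to a flow on $\Pi\Omega$. Let $\xi$ be this flow, with time reversed in the negative case. Suppose that $|t_n|\to\infty$ and $\Pi u(t_n)\to\Pi p$ with $p\in\Omega$, and let $L>0$. Every limit point $p'$ of $u(t_n-L)$ lies in $\Omega$ and satisfies $\Pi\f^Lp'=\Pi p$. So $u(t_n-L)\to\f^{-L}p$, and $u(t_n+s)\to\f^sp$ uniformly for $|s|\le L$. This proves \textbf{(B1)}.

By Lemma \ref{L:Bendixson}, every non-stationary orbit in $\Omega$ is open in $\Omega$, so there are at most countably many of them. If one of them is periodic, it is also closed, and it equals the connected set $\Omega$. Suppose that none is periodic. If $\alpha(y)$ or $\omega(y)$ contained a non-stationary point for some $y\in\Omega$, Lemma \ref{L:Bendixson} would give $\f^{t_n}y=\f^{s_n}p_*$ with $p_*\in\Omega$, $|t_n|\to\infty$ and $s_n$ bounded. The trajectory of $y$ would pass through $p_*$ more than once and would be periodic. Hence all these limit sets consist of stationary points.
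\end{proof}

\begin{proof}[Proof of Theorem \ref{T:PB}]
We may assume that $\Omega=\omega(v)$ contains a non-stationary point. As $v\notin\cN$, Lemma \ref{L:ordered} applies. If $\Omega=\omega(q)$ with $q\in\Omega$, then either $q$ is periodic, or $t\mapsto\Pi\f^tq$ is injective and Lemma \ref{L:tri} applies. So let $v\approx\Omega$. Lemma \ref{L:orbits} leaves two cases.

Suppose first that $H(v,v)=(0,\infty)$. For $h>0$ we have $v\approx\gamma^+(\f^hv)\cup\Omega$, and this set is compact. By Lemma \ref{L:open} there is $T$ such that $\f^tv\sim\f^{t+s}v$ and $\f^tv\ne\f^{t+s}v$ for all $t\ge T$ and $s\ge h$. By \eqref{E:inj} this gives \textbf{(B2)}, and Lemma \ref{L:tri} applies.

Suppose now that $\f^h$ is the identity on $\Omega$ for some $h>0$. Then $\Omega$ contains a periodic orbit $\gamma$. If $\gamma\ne\Omega$, connectedness gives points $p_n\in\Omega\setminus\gamma$ converging to some $p\in\gamma$. The loops $\Pi\f^tp_n$, $0\le t\le h$, converge uniformly to a loop that runs around the Jordan curve $\Pi\gamma$ a non-zero number of times. Hence, for large $n$, the orbits of the $p_n$ project to Jordan curves surrounding a common point. Infinitely many of these curves are distinct, and distinct ones are disjoint. Among three of them, one separates the other two. The curve $\Pi\f^tv$ accumulates on all three, so it meets $\Pi\Omega$ at arbitrarily large times. This contradicts Lemma \ref{L:absorb} and \eqref{E:inj}. Thus $\Omega=\gamma$.
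\end{proof}

\begin{proof}[Proof of Corollary \ref{C:alpha}]
Let $u$ be the semi-trajectory. Its limit set is ordered. If $u(s)=u(t)$ for some $s<t$, then \textbf{(M1)} gives $u(s-r)=u(t-r)$ for all $r\ge0$, so $u$ is constant or periodic. Otherwise $\Pi u$ is injective and Lemma \ref{L:tri} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:quad}]
If $\Delta(0)\in\cC\setminus\{0\}$, then \eqref{E:squeeze} gives $V(\Delta(t))<0$ for $t>\tau_V$. This implies \textbf{(M1)} and \textbf{(M2)}. Let $\Pi$ be the $V$-orthogonal projector onto $\E^-\cong\R^2$. A non-zero vector in $\cC\cap\operatorname{Ker}\Pi$ would span with $\E^-$ a three-dimensional space on which $V\le0$. Such a space would meet $\E^+$ non-trivially, so \textbf{(R)} holds. Finally, let $\nu>0$, and let $\Delta$ be the difference of two complete trajectories in a compact invariant set. Then $V(\Delta(0))\le e^{-2\nu t}V(\Delta(-t))\to0$ as $t\to+\infty$. So every compact invariant set is ordered, and $\cN=\emptyset$.
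\end{proof}

\section{Orbital stability}\label{S:stab}

Let $\cA$ be as in Theorem \ref{T:stable}. The intersection of a chain of stable sets is stable, because each of its neighbourhoods contains a member of the chain. By Zorn's lemma, $\cA$ contains a minimal stable set $Q$. We will show that $Q$ is a periodic orbit.

The set $Q$ is positively invariant. If $y_n\to y\in Q$ and $t_n\ge0$, then a subsequence of $\f^{t_n}y_n$ converges to a point of $Q$. Therefore a non-empty compact set $K\subset Q$ is stable exactly when it contains all such limits with $y\in K$.

\begin{lemma}\label{L:trap}
Let $M\subset Q$ be non-empty, compact and invariant, and let $G\subset\E$ be closed and positively invariant. Suppose that there is $r>0$ such that every $y\in(Q\cap G)\setminus M$ satisfies:
\begin{enumerate}
\item[\textbf{(G1)}] $y$ has a neighbourhood $U$ with $\f^tU\subset G$ for all large $t$;
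\item[\textbf{(G2)}] $\limsup_{t\to+\infty}\dist(\f^ty,M)>r$.
\end{enumerate}
Then $Q\cap G\subset M$.
\end{lemma}
\begin{proof}
Otherwise the compact set $L=\{y\in Q\cap G\mid\dist(y,M)\ge r\}$ is non-empty. By \textbf{(G2)} and compactness, there is $T$ such that every $y\in L$ has a time $t_y\in[1,T]$ with $\dist(\f^{t_y}y,M)>r$. In particular $\f^{t_y}y\in L$. So $K=\bigcup_{0\le t\le T}\f^tL$ is a compact positively invariant subset of $Q\cap G$. By \textbf{(G2)} it misses $M$. We show that $K$ is stable, which contradicts the minimality of $Q$.

Let $y_n\to y\in K$ and $\f^{t_n}y_n\to z$. If $t_n$ has a bounded subsequence, then $z\in K$, so let $t_n\to+\infty$. Take $U$ from \textbf{(G1)}, and choose $t_*$ with $\dist(\f^{t_*}y,M)>r$ and $\f^tU\subset G$ for $t\ge t_*$. For large $n$, let $s_n$ be the last $s\in[t_*,t_n]$ with $\dist(\f^sy_n,M)\ge r$. Along a subsequence, $\f^{s_n}y_n\to y'\in L$. Then $\dist(\f^{s_n+t_{y'}}y_n,M)>r$ for large $n$, which forces $t_n-s_n<t_{y'}$. Hence $z=\f^ty'$ for some $t\in[0,T]$, and $z\in K$.
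\end{proof}

\begin{lemma}\label{L:cycle}
The set $Q$ contains no stationary points, and it contains an ordered periodic orbit.
\end{lemma}
\begin{proof}
For a non-empty compact invariant $M\subset Q$, put $G_M=\{y\mid y\sim M\}$. This set is closed and positively invariant, and it satisfies \textbf{(G1)} by Lemma \ref{L:absorb}. Fix $c\in\cC\setminus\{0\}$.

Suppose that $e\in Q$ is stationary, and take $M=\{e\}$. Ejectivity gives \textbf{(G2)}, so $Q\cap G_M=\{e\}$. It also gives times $t_n\ge\tau_0$ with $\|\f^{t_n}(e+c/n)-e\|>r$. The points $\f^{t_n}(e+c/n)$ lie in $G_M$ and accumulate at a point of $Q\cap G_M$ other than $e$. This is a contradiction.

Now let $M\subset Q$ be a minimal non-empty compact invariant set, and let $y\in M$. Then $\omega(y)=M$. Suppose that $M$ is unordered, so that $y\in\cN$. The compact positively invariant set $Q\cap G_M$ misses $M$. Hence \textbf{(G2)} holds, and $Q\cap G_M=\emptyset$ by Lemma \ref{L:trap}. But $y+c/n$ is precompact for large $n$, and $\omega(y+c/n)\subset G_M$ by Lemma \ref{L:compare}. These sets accumulate at a point of $Q\cap G_M$, again a contradiction. So $M$ is ordered by Theorem \ref{T:order}(i), and it is a periodic orbit by Theorem \ref{T:PB}.
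\end{proof}

Fix an ordered periodic orbit $\gamma\subset Q$, with minimal period $\sigma$, and a point $p_0\in\gamma$. Composing $\Pi$ with a homeomorphism of the plane, we obtain a continuous map $\Psi\colon\E\to\mathbb C$ with $\Psi(\f^tp_0)=e^{2\pi it/\sigma}$. Property \eqref{E:inj} holds for $\Psi$ as well. By continuity there is $\varepsilon_0>0$ such that, for all $y\in\cO_{\varepsilon_0}(\gamma)$,
\begin{equation}\label{E:turn}
\Psi(\f^ty)\ne0\text{ on }[0,\sigma],\text{ and its argument increases by at least $\pi$ over }[0,\sigma].
\end{equation}

\begin{lemma}\label{L:side}
Let $\gamma'$ be an ordered periodic orbit, and let $y\sim\gamma'$, $y\notin\gamma'$. Then $y$ has a neighbourhood $U$ such that all the sets $\Psi(\f^tU)$, $t\ge0$, lie in one component of $\mathbb C\setminus\Psi(\gamma')$.
\end{lemma}
\begin{proof}
For all $t\ge0$ we have $\f^ty\sim\gamma'$ and $\f^ty\notin\gamma'$, so $\Psi(\f^ty)\notin\Psi(\gamma')$. Lemma \ref{L:absorb} gives $U$ and $T$ such that $\Psi(\f^tU)$ misses $\Psi(\gamma')$ for $t\ge T$. Shrink $U$ so that for $t\le T$ it lies in the component containing $\Psi(y)$.
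\end{proof}

\begin{lemma}\label{L:outgoing}
If $\gamma$ is not stable, there is a complete trajectory $z(\cdot)$ in $Q\setminus\gamma$ such that $z(t)\sim\gamma$ for all $t$ and $\dist(z(t),\gamma)\to0$ as $t\to-\infty$.
\end{lemma}
\begin{proof}
There are $y_n\to y\in\gamma$ and $t_n\to+\infty$ with $\f^{t_n}y_n\to z_*\in Q\setminus\gamma$. Let $\mathcal Z\subset Q$ be the set of limit points of all sequences $\f^{s_n}y_n$ with $s_n\to+\infty$. If $h>0$ is not a multiple of $\sigma$, then $y\approx\f^hy$. By Lemma \ref{L:open}, $\f^ty_n\sim\f^{t+h}y$ and $\f^ty_n\sim\f^{t+h}y_n$ for all large $n$ and $t$. Since $\sim$ is closed,
\begin{equation}\label{E:Z}
z\sim\gamma\quad\text{and}\quad z\sim\f^hz\qquad\text{for all } z\in\mathcal Z,\ h\ge0.
\end{equation}
In particular, $\Psi(z_*)$ lies in a component $W$ of the complement of the unit circle.

Let $0<\varepsilon<\min\{\varepsilon_0,\dist(z_*,\gamma)\}$. For large $n$, let $s_n<t_n$ be the first time with $\dist(\f^{s_n}y_n,\gamma)=\varepsilon$. Then $s_n\to+\infty$. By a diagonal argument, a subsequence of $\f^{s_n+t}y_n$ converges for every $t\in\R$ to a complete trajectory $z_\varepsilon(t)$ in $\mathcal Z$. Its distance from $\gamma$ equals $\varepsilon$ at $t=0$ and is at most $\varepsilon$ for $t\le0$. By \eqref{E:Z}, its range is ordered and misses $\gamma$. By Corollary \ref{C:alpha} and Lemma \ref{L:cycle}, its $\alpha$-limit set is an ordered periodic orbit $\gamma_\varepsilon\sim\gamma$. It remains to show that $\gamma_\varepsilon=\gamma$ for small $\varepsilon$.

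Suppose that $\gamma_\varepsilon\ne\gamma$. Since $t_n>s_n$, Lemma \ref{L:side} applied to $\gamma$ and $z_\varepsilon(0)$ shows that $\Psi(z_\varepsilon(0))\in W$. Hence $\Psi(z_\varepsilon(\R))\subset W$ and $\Psi(\gamma_\varepsilon)\subset W$. By \eqref{E:turn}, the Jordan curve $\Psi(\gamma_\varepsilon)$ surrounds the origin. For small $\varepsilon$ it lies in a thin annulus around the unit circle, so it separates that circle from $\Psi(z_*)$. But Lemma \ref{L:side}, applied to $\gamma_\varepsilon$ and $y$, shows that $\Psi(\f^{t_n}y_n)$ lies on the same side of $\Psi(\gamma_\varepsilon)$ as the circle for large $n$. This is a contradiction.
\end{proof}

The next lemma says that a trajectory spiralling away from $\gamma$ prevents all trajectories on the same side from staying near $\gamma$.

\begin{lemma}\label{L:spiral}
Let $z(\cdot)$ be as in Lemma \ref{L:outgoing}, and let $W$ be the component of $\mathbb C\setminus\Psi(\gamma)$ containing $\Psi(z(\R))$. There is $r>0$ such that $\limsup_{t\to+\infty}\dist(\f^ty,\gamma)>r$ whenever $y\sim\gamma$ and $\Psi(y)\in W$.
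\end{lemma}
\begin{proof}
We may assume that $z(s)\in\cO_{\varepsilon_0}(\gamma)$ for $s\le0$. The universal cover of $W\setminus\{0\}$ is a half-plane with horizontal coordinate $\theta=\arg\zeta$ and height $\rho=\bigl|\log|\zeta|\bigr|>0$. Let $b(s)$, $s\le0$, be a lift of $\Psi(z(s))$. As $s\to-\infty$, its height tends to $0$, and $\theta\to-\infty$ by \eqref{E:turn}. Fix $\theta_+<\theta(b(0))$. The path $b$ meets the line $\theta=\theta_+$ at a compact set of times, hence only at heights at least some $m>0$. Choose $r\in(0,\varepsilon_0/2)$ such that $\bigl|\log|\Psi|\bigr|<m$ on $\cO_{2r}(\gamma)$.

Suppose that the claim fails for some $y$. As $y\approx\gamma$, Lemma \ref{L:open} gives a neighbourhood $U$ of $\gamma$ and a time $T$ with $y\approx U$ and $\f^ty\sim\f^tU$ for $t\ge T$. Increase $T$ so that $z(-t)\in U$ and $\f^ty\in\cO_{2r}(\gamma)$ for $t\ge T$. Writing $z(s)=\f^tz(s-t)$ and using \eqref{E:inj}, we get
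\begin{equation}\label{E:disj}
\Psi(\f^ty)\ne\Psi(z(s))\quad\text{for all } t\ge T,\ s\le0.
\end{equation}

The curve $\Psi(\f^ty)$, $t\ge T$, stays in $W$ by Lemma \ref{L:side}. Let $a(t)$ be a lift of it. Its height is less than $m$, and $\theta\to+\infty$ along it. Fix $\theta_->\theta(a(T))$. The path $a$ meets the line $\theta=\theta_-$ only at heights at least some $m'>0$. Take an integer $k$ so large that $\theta_--2\pi k<\theta_+$ and $b$ meets the line $\theta=\theta_--2\pi k$ only at heights less than $m'$. Both $a-(2\pi k,0)$ and $b$ contain crossings of the strip $\theta_--2\pi k\le\theta\le\theta_+$. The first starts above the second and ends below it. They are disjoint by \eqref{E:disj}, which contradicts Lemma \ref{L:cross}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stable}]
Suppose that $\gamma$ is not stable, and take $z(\cdot)$ and $W$ as above. Put $M=\gamma$ and $G=\{y\mid y\sim\gamma,\ \Psi(y)\in\Cl W\}$. The set $G$ is closed, and $\Psi(G\setminus\gamma)\subset W$. By Lemmas \ref{L:absorb} and \ref{L:side}, $G$ is positively invariant and satisfies \textbf{(G1)}. Lemma \ref{L:spiral} gives \textbf{(G2)}. So $Q\cap G\subset\gamma$ by Lemma \ref{L:trap}. But $z(0)\in(Q\cap G)\setminus\gamma$. Hence $\gamma$ is stable.
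\end{proof}

Ejectivity can be checked as follows.

\begin{lemma}\label{L:eject}
Let $e$ be a stationary point, and let $D\subset\E$ be a set such that $\Pi D$ is a neighbourhood of $\Pi e$. Suppose that every neighbourhood $U$ of $e$ satisfies $D\subset\f^tU$ for arbitrarily large $t$. Then $e$ is ejective.
\end{lemma}
\begin{proof}
Let $v-e\in\cC\setminus\{0\}$. By Lemma \ref{L:open} and \eqref{E:inj}, $e$ has a neighbourhood $U$ such that $\Pi\f^tv\notin\Pi\f^tU$ for all large $t$. So $\Pi\f^tv\notin\Pi D$ for arbitrarily large $t$.
\end{proof}

\begin{remark}
Theorem 1.2 of \cite{Anikushin} is recovered as follows. It concerns a closed bounded set $\cA_0$ that has an open neighbourhood $U$ of precompact points with limit sets in $\cA_0$. Let $\f^{\tau}$, $\tau>0$, be compact. Then $K=\Cl\bigcup_{v\in U}\omega(v)$ is compact and invariant. Choose a bounded open $N\supset K$ such that the compact set $L=\Cl\f^\tau N$ lies in $U$. Every precompact point with limit set in $K$ has a neighbourhood that is mapped into $L$ at some time $t\ge\tau$. Hence, for large $T$, the set $\cA=\bigcup_{0\le t\le T}\f^tL$ is positively invariant and stable, and the points near it are precompact. Its stationary and periodic points lie in $\cA_0$. The stationary points allowed in \cite{Anikushin} are repellers of the flow on the invariant surface, which $\Pi$ maps homeomorphically onto the plane. They are ejective by Lemma \ref{L:eject}, with $D$ a small compact neighbourhood in that surface.
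\end{remark}

\section{Delay equations in $\R^n$}\label{S:delay}

Consider the Goodwin system
\begin{equation}\label{E:Goodwin}
\dot x_1(t)=g(x_n(t-\tau))-\lambda_1x_1(t),\qquad \dot x_j(t)=x_{j-1}(t)-\lambda_jx_j(t),\quad 2\le j\le n.
\end{equation}
Here $n\ge1$, $\tau>0$, $\lambda_j>0$, and $g\in C^1(\R)$ is bounded with $g'<0$. Put $\Lambda=\lambda_1\cdots\lambda_n$. There is a unique stationary point $e$, and its last coordinate $\eta$ solves $g(\eta)=\Lambda\eta$. For $a\ge0$ let $\beta(a)$ be the unique positive root of
\begin{equation}\label{E:phase}
\beta\tau+\sum_{j=1}^n\arctan\frac{\beta}{a+\lambda_j}=\pi .
\end{equation}
The number $\kappa_*=\prod_j|\lambda_j+i\beta(0)|$ is the usual threshold of linear stability.

\begin{theorem}\label{T:Goodwin}
If $|g'(\eta)|>\kappa_*$, then \eqref{E:Goodwin} has an orbitally stable periodic orbit.
\end{theorem}

The point here is stability. The existence of periodic orbits for such systems is known \cite{IvanovLW}, and so is the trichotomy \cite{MPSell}.

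We use the phase space and the count of sign changes of J.~Mallet-Paret and G.~R.~Sell \cite{MPSell}. Put $N=n-1$, $y_j=x_{n-j}$, $\mu_j=\lambda_{n-j}$, $\mathbb K=[-\tau,0]\cup\{1,\dots,N\}$ and $\E=C(\mathbb K)$. The state at time $t$ equals $y_0(t+\theta)$ at $\theta\in[-\tau,0]$ and $y_j(t)$ at $j\in\{1,\dots,N\}$. Let $\cC$ be the closed cone of functions with at most one sign change on $\mathbb K$. Let $m$ be Lebesgue measure on $[-\tau,0]$ plus counting measure on $\{1,\dots,N\}$, and put
\[
\Pi\phi=\Bigl(\int\phi\,dm,\ \int\theta\phi(\theta)\,dm(\theta)\Bigr).
\]
For $\phi\in\cC$ there is $\theta_0\in\R$ such that $(\theta-\theta_0)\phi(\theta)$ does not change sign. If $\Pi\phi=0$, then $\phi$ vanishes away from $\theta_0$, and hence everywhere. So \textbf{(R)} holds.

Take the difference of two solutions and multiply its $j$-th component by $e^{\mu_jt}$. This does not affect signs, and the result solves a system
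\begin{equation}\label{E:lin}
\dot y_j=b_j(t)y_{j+1}\quad(0\le j\le N),\qquad y_{N+1}(t):=-y_0(t-\tau),
\end{equation}
with continuous $b_j>0$. Elements of $\cC$ without zeros are interior points of $\cC$. So \textbf{(M1)} and \textbf{(M2)} follow from the next lemma. It is a case of the sign change principle behind \cite{MPSell}, and we include a direct proof.

\begin{lemma}
If the state of a solution of \eqref{E:lin} lies in $\cC\setminus\{0\}$ at time $0$, then it does so for all $t\ge0$, and at some time it has no zeros.
\end{lemma}
\begin{proof}
Say that $\phi$ is in phase $j\in\{0,\dots,N\}$ if $\phi(j)>0$, $\phi\ge0$ to the left of $j$, and $\phi\le0$ to the right of $j$. Say that it is in phase $-1$ if, for some $\theta_0\in(-\tau,0]$, we have $\phi\ge0$ for $\theta\le\theta_0$, $\phi\le0$ for $\theta\ge\theta_0$, and $\phi>0$ at points arbitrarily close to $\theta_0$. Up to sign, the elements of $\cC\setminus\{0\}$ are exactly the functions in these phases.

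Let the state be in phase $j\ge0$ at time $t_0$, and let $t_1\in(t_0,\infty]$ be the next zero of $y_j$. For $t_0<t\le t_1$ the functions $y_{j-1},\dots,y_0$ are increasing and positive. On this interval $y_{N+1}\le0$, so $y_N,\dots,y_{j+1}$ are non-increasing. Thus the state stays in phase $j$ on $[t_0,t_1)$. If $t_1<\infty$, it is in phase $j-1$ at $t_1$, with $\theta_0=0$ when $j=0$. If $t_1=\infty$, then $y_{N+1},\dots,y_{j+1}$ are negative for $t>t_0+\tau$, and the state then has no zeros.

Let the state be in phase $-1$ at time $t_0$, and put $t_1=t_0+\tau+\theta_0$. On $[t_0,t_1]$ the function $y_{N+1}$ is non-positive and not identically zero. So $y_N,\dots,y_0$ are non-increasing there and negative at $t_1$. The state stays in phase $-1$ on $[t_0,t_1)$, and its negative is in phase $N$ at $t_1$.

A phase $-1$ that follows phase $0$ lasts for time $\tau$. Hence the changes of phase do not accumulate, and the first claim follows. If no such phase occurs, the second claim was proved above. If one occurs on $[t_0,t_0+\tau)$, let $s<t_0+\tau$ be the last zero of $y_0$ in this interval. Then $y_0\ge0$ on $[t_0-\tau,s]$, so $y_0,\dots,y_N$ are non-increasing on $[t_0,s+\tau]$. They are negative at $s+\tau$, and $y_0<0$ on $(s,s+\tau]$. Just after $s+\tau$ the state is strictly negative.
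\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Goodwin}]
Since $g$ is bounded, there is a bounded absorbing set. The map $F=\f^\tau$ is compact and $C^1$. Hence all points are precompact, and there is a compact global attractor, which is stable \cite{Hale}. By Theorem \ref{T:stable}, it suffices to show that $e$ is ejective.

The continuous function $e^{a\tau}\prod_j|a+\lambda_j+i\beta(a)|$ equals $\kappa_*$ at $a=0$ and tends to infinity as $a\to+\infty$. So it equals $|g'(\eta)|$ for some $a>0$. By \eqref{E:phase}, $p=a+i\beta(a)$ solves the characteristic equation $e^{p\tau}\prod_j(p+\lambda_j)=g'(\eta)$. Its eigenfunction is given by $\psi(\theta)=e^{p\theta}$ on $[-\tau,0]$ and $\psi(j)=\prod_{k=0}^{j-1}(p+\mu_k)$. The argument of $\psi$ increases along $\mathbb K$, and by \eqref{E:phase} its total increase is less than $\pi$. So the plane $\{\operatorname{Re}(c\psi)\mid c\in\mathbb C\}$ lies in $\cC$, and $\Pi$ maps it onto $\R^2$. This plane lies in the spectral subspace $\E^u$ of the compact operator $DF(e)$ for the eigenvalues of modulus greater than $1$.

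The unstable manifold theorem for $C^1$ maps, which allows eigenvalues on the unit circle \cite[Appendix I]{KWW}, gives a $C^1$ manifold $D\ni e$ tangent to $\E^u$ at $e$, and constants $C>0$ and $q\in(0,1)$, such that $D\subset F^k(\cO_{Cq^k}(e))$ for all $k\ge0$. The restriction of $\Pi$ to $D$ is a submersion at $e$, so $\Pi D$ is a neighbourhood of $\Pi e$. Lemma \ref{L:eject} applies.
\end{proof}

\begin{remark}
In \cite[Section 5]{Anikushin}, $g$ is continuous and positive on $[0,\infty)$, and it is $C^1$ with $g'<0$ only on $(0,\infty)$. Put $\sigma_+=g(0)/\Lambda$ and $\sigma_-=g(\sigma_+)/\Lambda$. Change $g$ on $(-\infty,\sigma_-/2)$ so that it satisfies our assumptions and stays below the original value $g(0)$. By variation of constants, bounded complete solutions of the new system satisfy $\sigma_-\le x_n\le\sigma_+$. So the two systems agree near the periodic orbit. Orbital stability carries over to $C([-\tau,0];\R^n)$, since the full history at time $t+\tau$ depends continuously on the state at time $t$.

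For $n=3$ and $\lambda_j=\lambda$ we have $\kappa_*=(\lambda\sec\theta_1)^3$, where $\theta_1\in(0,\pi/2)$ solves $\tau\lambda\tan\theta_1=\pi-3\theta_1$. This is the threshold in \cite{Anikushin}. Thus the orbitally stable periodic orbit exists without the frequency conditions imposed there, and without Smith's inequality $\sup|g'|\,\tau^3e^{\lambda\tau}<84.2$.
\end{remark}

\section{A pseudo-ordered orbit with an unordered limit set}\label{S:example}

By Theorem \ref{T:order}, the limit set of a precompact pseudo-ordered point is ordered unless it is an unordered set of stationary points. Smoothness alone does not exclude this case. Identify $\R^4$ with $\mathbb C^2$ and put $\cC=\{(u,z)\mid|u|\ge|z|\}$.

\begin{theorem}\label{T:example}
There is a globally Lipschitz $C^\infty$ vector field in $\R^4$ whose flow is strongly monotone with respect to $\cC$ and has a precompact pseudo-ordered point with limit set $\{0\}\times\{|z|=1\}$. This set is unordered.
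\end{theorem}
\begin{proof}
We first build a planar field with a slow spiral orbit. Let $\zeta(s)=(1+1/s)e^{is}$. The formula $z=\zeta(s)+ne^{is}$ with $s>2$, $|n|<s^{-2}$ defines smooth coordinates on a spiral band outside the closed unit disc. Choose cut-off functions $\chi,\widetilde\chi$ with values in $[0,1]$, of the form $\chi_1(s)\chi_2(s^2n)$, supported in $\{s\ge3,\ |n|\le s^{-2}/2\}$. We require that $\widetilde\chi=1$ on the support of $\chi$, and that $\chi=1$ near $\{s\ge5,\ n=0\}$. Put
\[
G(s)=e^{-s}\zeta'(s),\qquad A(s)=\frac{G'(s)}{\zeta'(s)}=e^{-s}(-1+i+o(1)),\qquad f=\chi\cdot\bigl(G(s)+A(s)ne^{is}\bigr).
\]
Let $S$ be the symmetric part of the real matrix $e^sDf$. With the Frobenius norm, put
\[
\lambda=\widetilde\chi\,e^{-s}\bigl(|S+I|^2-3/4\bigr).
\]
Each derivative of $f$ and $\lambda$ is $O(s^ke^{-s})$ for some $k$, and $|z|-1$ is comparable to $1/s$ on the band. So $f$ and $\lambda$ extend by zero to compactly supported $C^\infty$ functions on $\mathbb C$. For all unit vectors $\ell$,
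\begin{equation}\label{E:lam}
\langle Df\,\ell,\ell\rangle\le\lambda .
\end{equation}
On the support of $\chi$ this follows from $\langle S\ell,\ell\rangle\le-1+|S+I|\le|S+I|^2-3/4$. Elsewhere $Df=0$ and $\lambda\ge0$.

For $t\ge e^5$, the function $z(t)=\zeta(\log t)$ solves $\dot z=f(z)$. Along it, $Df$ is multiplication by $A(\log t)$. Hence $\lambda(z(t))=(-3/4+o(1))/t$, while $|\nabla\lambda(z(t))|=O(t^{-1}\log^kt)$. Put $a=\lambda+|\nabla\lambda|^2$. Then $|\nabla a|\le K|\nabla\lambda|$ for some constant $K$, and there is $t_0\ge e^5$ such that $a(z(t))\le-2/(3t)$ for $t\ge t_0$.

Let $M=\max a+K^2/4+1$ and $\varrho=|u|/\sqrt{1+|u|^2}$. For $\beta>0$ consider the smooth globally Lipschitz system
\[
\dot u=F(u,z):=\bigl(a(z)+(M-a(z))\varrho^2+i\beta\bigr)u,\qquad\dot z=f(z).
\]
Let $\ell=(\ell_1,\ell_2)$ with $|\ell_1|=|\ell_2|=1$. Since $\varrho$ increases with $|u|$ and $(1-\varrho^2)|u|\le\varrho$, inequality \eqref{E:lam} gives
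\begin{align*}
\langle DF\,\ell,\ell_1\rangle-\langle Df\,\ell_2,\ell_2\rangle&\ge a+(M-a)\varrho^2-|\nabla a|\varrho-\lambda\\
&\ge|\nabla\lambda|^2-K|\nabla\lambda|\varrho+(K^2/4+1)\varrho^2\ge\varrho^2 .
\end{align*}
Suppose that the difference of two solutions satisfies $|\Delta u|=|\Delta z|\ne0$ at some time. Integrate the last inequality along the segment joining them, on which $\varrho$ vanishes at most once. We get $\frac{d}{dt}(|\Delta u|^2-|\Delta z|^2)>0$ at that time. Hence the flow is strongly monotone.

Choose $\varepsilon>0$ with $(M-\min a)\varepsilon^2<1/15$, and start at $(\varepsilon t_0^{-3/5},z(t_0))$ at time $t_0$. Whenever $|u|\le\varepsilon t^{-3/5}$, we have
\[
\frac{d}{dt}\log|u|<-\frac2{3t}+\frac1{15t}=-\frac3{5t}.
\]
So $|u(t)|\le\varepsilon t^{-3/5}$ for all $t\ge t_0$, and the limit set is $\{0\}\times\{|z|=1\}$. For large $\beta$ we have $|\dot u(t_0)|\ge\beta|u(t_0)|>|\dot z(t_0)|$, so the initial point is pseudo-ordered.
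\end{proof}

\end{document}
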